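# A short proof of Dai's low-mode regularity criterion for the Q-tensor system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai's theorem states that a weak solution of the co-rotational Beris–Edwards system on $\mathbb R^3$ is regular if the velocity modes below the dissipation wavenumber satisfy a Beale–Kato–Majda type condition. We deduce it from one trilinear bound on the energy flux through a wavenumber, used with two choices of Hölder exponents. The proof applies directly to weak solutions, with no energy inequality assumed. It also gives the Prodi–Serrin criterion in the full range $3<p\le\infty$.

## 1. Statement and background

Let $u$ be a velocity field on $\mathbb R^3$ and $Q$ a field of symmetric traceless $3\times3$ matrices. The system is

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla\pi&=\nu\Delta u+\nabla\cdot\Sigma(Q,Q),\qquad \nabla\cdot u=0,\\
\partial_tQ+L_uQ&=\mu\Delta Q-G,
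\end{aligned}\tag{1}
$$

where $\nu,\mu>0$ and

$$
L_vR=v\cdot\nabla R-[\Omega(v),R],\qquad
\Sigma(R,S)_{jk}=[\Delta S,R]_{jk}-\partial_jS:\partial_kR,
$$

$$
G=\alpha_1Q+\alpha_2\big(Q^2-\tfrac13|Q|^2I\big)+\alpha_3|Q|^2Q,\qquad \alpha_1,\alpha_2,\alpha_3\in\mathbb R.
$$

Here $[R,S]=RS-SR$. The index conventions are those for which the energy law holds: $\Omega(v)_{jk}=\frac12(\partial_jv_k-\partial_kv_j)$ and $(\nabla\cdot\Sigma)_j=\partial_k\Sigma_{jk}$. Put
$$U=(u,\nabla Q),\qquad \kappa=\min\{\nu,\mu\}.$$

As in [6], a *weak solution* on $[0,T]$ is a distributional solution with
$$u\in C_w([0,T];L^2)\cap L^2(0,T;H^1),\qquad Q\in C_w([0,T];H^1)\cap L^2(0,T;H^2).$$
It is *regular* on an interval $I$ if $U\in C(I;H^s)$ for some $s>1/2$.

Fix a smooth radial $\chi:\mathbb R^3\to[0,1]$, equal to $1$ for $|\xi|\le3/4$ and to $0$ for $|\xi|\ge1$. Let $J_\lambda$ be the multiplier with symbol $\chi(\xi/\lambda)$. Set $\lambda_i=2^i$, $\Delta_{-1}=J_1$, and $\Delta_i=J_{2\lambda_i}-J_{\lambda_i}$ for $i\ge0$. Write
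$$u_i=\Delta_iu,\qquad u_{\le N}=\sum_{i\le N}u_i,\qquad \|u\|_{B^\gamma_{\infty,\infty}}=\sup_{i\ge-1}\lambda_i^\gamma\|u_i\|_\infty.$$
The *dissipation wavenumber* is $2^{N(t)}$, where
$$N(t)=\min\big\{q\in\mathbb N:\ \lambda_i^{-1+3/r}\|u_i(t)\|_r<c_r\kappa\ \text{ for all } i>q\big\}.$$
By Bernstein's inequality it is finite whenever $u(t)\in H^1$.

**Theorem 1** (Dai [6, Theorem 1.1]). *For each $r\in[2,6)$ there is $c_r>0$, depending only on $r$, such that every weak solution on $[0,T]$ with*
$$\int_0^T\|\nabla u_{\le N(t)}(t)\|_{B^0_{\infty,\infty}}\,dt<\infty\tag{2}$$
*is regular on $(0,T]$.*

### Previous results

Paicu and Zarnescu [12] constructed weak solutions. Fan and Ozawa [8] and Guillén-González and Rodríguez-Bellido [9] proved regularity criteria, including $\nabla u\in L^{2p/(2p-3)}_tL^p_x$ with $2<p\le3$. Criteria of the form (2) were introduced for the Navier–Stokes equations by Cheskidov and Shvydkoy [4] and refined by Cheskidov and Dai [2].

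The only proof of Theorem 1 that I know is in [6]. It is an a priori $H^s$ estimate. Paraproducts and seven commutators split the nonlinearity into more than twenty terms, the Navier–Stokes term is imported from [2], and a logarithmic Grönwall inequality closes the argument. See also the remark in Section 6.

### What is new

We estimate the energy above a single frequency $\lambda_q$. This simplifies the proof in three ways.

- All coupling terms form one trilinear expression with one Hölder bound (Lemma 4). No paraproduct expansion is needed.
- The estimate closes on finitely many cutoffs, so every quantity is finite for a weak solution. No local existence or weak–strong uniqueness theorem is needed.
- The final Grönwall inequality is linear.

Sections 2–5 contain the whole proof of Theorem 1. The only outside results used are textbook inequalities. Section 6 obtains the following by-product.

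**Theorem 2.** *A weak solution on $[0,T]$ is regular on $(0,T]$ in each of the following cases.*

*(a) It is regular on $(0,T)$ and, with $M=\|Q\|_{L^\infty((T/2,T)\times\mathbb R^3)}$, which is always finite,*
$$\limsup_{i\to\infty}\int_{T/2}^T1_{i\le N(t)}\,\lambda_i\|u_i\|_\infty\,dt\le\frac{c_r}{13\,(1+M/(c_r\kappa))}.$$

*(b) $u\in L^l(0,T;B^{-1+2/l}_{\infty,\infty})$ for some $1\le l<\infty$. This includes $\nabla\times u\in L^1_tL^\infty_x$, and $u\in L^l_tL^p_x$ with $2/l+3/p=1$, $3<p\le\infty$.*

Part (a) is [6, Theorem 1.2], where the proof is omitted and the small constant is unspecified. Part (b) extends [6, Corollary 1.3] from $3<p<6$ to $3<p\le\infty$, an extension left open there.

Several ingredients are known, and are reproved below. The cancellation (4) is from [12], and maximum principles for $Q$ appear in [7, 10]. The filtering argument is that of Constantin, E and Titi [5]. Estimate (11) and its use for energy equality follow Cheskidov, Constantin, Friedlander and Shvydkoy [1]. Frequency-localized energy balances were used for Navier–Stokes regularity in [3, 11].

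## 2. Preliminaries

Constants in $\lesssim$ depend only on $r$ and $\chi$. In particular they do not depend on $c_r$, which is chosen in Section 5. Put
$$\varepsilon=c_r\kappa,\qquad g_i=\lambda_i\|u_i\|_\infty,\qquad \rho=\max\{r,4\},\qquad \sigma=3/\rho.$$
Since $r<6$, we can fix $s=s(r)$ with $\frac12<s<\sigma\le\frac34$. Bernstein's inequality gives
$$\|u_i\|_\rho\lesssim\varepsilon\lambda_i^{1-\sigma},\qquad g_i\lesssim\varepsilon\lambda_i^2\qquad(i>N).\tag{3}$$

For divergence-free $v\in H^1$ and symmetric $R\in H^2$,
$$\langle\nabla\cdot\Sigma(R,R),v\rangle=-\langle L_vR,\Delta R\rangle.\tag{4}$$
Indeed, $\partial_k(\partial_jR:\partial_kR)=\partial_jR:\Delta R+\frac12\partial_j|\nabla R|^2$, which gives the transport term. The matrix $[\Delta R,R]$ is skew, so
$$\langle\nabla\cdot[\Delta R,R],v\rangle=\langle[\Delta R,R],\Omega(v)\rangle=\langle[\Omega(v),R],\Delta R\rangle.$$

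Fix a weak solution and a time $t_0\in(0,T)$ with $U(t_0)\in H^1$. Almost every time has this property.

**Lemma 3.** *$Q$ is bounded on $[t_0,T]\times\mathbb R^3$.*

*Proof.* Agmon's inequality $\|Q\|_\infty^2\lesssim\|Q\|_{H^1}\|Q\|_{H^2}$ gives $Q\in L^4_tL^\infty_x$, hence $G\in L^1_tL^\infty_x$. Put
$$m(t)=1+\|Q(t_0)\|_\infty+\int_{t_0}^t\|G\|_\infty,\qquad z=(|Q|-m)_+.$$
We have $L_uQ\in L^2_tL^{3/2}_x$ and $G\in L^\infty_tL^2_x$, so $\partial_tQ\in L^2_tH^{-1}_x$. We may therefore test the $Q$-equation with $zQ/|Q|\in L^2_tH^1_x$, the gradient of the convex function $Q\mapsto z^2/2$.

The transport term integrates to zero. The rotation term vanishes because $[\Omega,Q]:Q=0$. The diffusion term is nonpositive by convexity. Thus
$$\frac12\frac d{dt}\|z\|_2^2\le\int(|G|-m')z\le0.$$
Since $z(t_0)=0$, we get $z=0$. ∎

Let $M$ be a bound for $|Q|$ on $[t_0,T]\times\mathbb R^3$. On this interval the Gagliardo–Nirenberg inequality and the chain rule give
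$$\|\nabla Q\|_4^2\lesssim M\|\nabla^2Q\|_2,\qquad \|\nabla G\|_2\|\nabla Q\|_2\le\beta,\tag{5}$$
where $\beta$ is a finite constant depending on the solution.

## 3. The energy flux

Fix $q\ge0$. Write $\lambda=\lambda_q$, $\bar\phi=J_\lambda\phi=\eta*\phi$ and $P=J_\lambda^2$.

The quadratic terms in (1) lie in $L^2_tL^1_x$ or are divergences of such functions, and $G\in L^\infty_tL^2_x$. Hence $\bar U$ is absolutely continuous on $[0,T]$ with values in every $H^k$. Testing (1) with $Pu$ and $-\Delta PQ$ and using (4) gives
$$\frac12\frac d{dt}\|\bar U\|_2^2+\nu\|\nabla\bar u\|_2^2+\mu\|\nabla^2\bar Q\|_2^2+\langle\nabla G,P\nabla Q\rangle=\Pi_q,\tag{6}$$
where
$$\Pi_q=\langle u\otimes u,\nabla Pu\rangle+\langle L_uQ,\Delta PQ\rangle-\langle L_{Pu}Q,\Delta Q\rangle.$$

We bound $\Pi_q$ in terms of the modulus of continuity
$$\omega_p(\phi)=\sup_{|h|\le1/\lambda}\|\phi(\cdot+h)-\phi\|_p\le\min\{2\|\phi\|_p,\ \lambda^{-1}\|\nabla\phi\|_p\}.$$
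By Bernstein's inequality, $\lambda\omega_p(u_i)\lesssim\min\{\lambda_i,\lambda\}\|u_i\|_p$.

**Lemma 4.** *There is a trilinear form $\Gamma(v;R,S)$, defined for divergence-free $v\in H^1$ and symmetric $R,S\in H^2$, such that*
$$\Gamma(v;R,R)=\langle L_vR,\Delta PR\rangle-\langle L_{Pv}R,\Delta R\rangle,\tag{7}$$
$$|\Gamma(v;R,S)|\lesssim\lambda\,\omega_{p_1}(v)\,\|\nabla R\|_{p_2}\,\omega_{p_3}(\nabla S)\tag{8}$$
*whenever $p_1,p_2,p_3\in[2,6]$ and $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}=1$. Moreover,*
$$|\Pi_q|\lesssim\lambda\,\omega_3(u)^3+|\Gamma(u;Q,Q)|.\tag{9}$$

*Proof.* Let $\tau(\phi,\psi)=\overline{\phi\psi}-\bar\phi\,\bar\psi$. Since $\int\eta=1$,
$$\tau(\phi,\psi)(x)=\frac12\iint\eta(x-y)\eta(x-z)\big(\phi(y)-\phi(z)\big)\big(\psi(y)-\psi(z)\big)\,dy\,dz.$$
An $x$-derivative falls only on the kernels. For every $h$ we have $\|\phi(\cdot+h)-\phi\|_p\le(1+\lambda|h|)\omega_p(\phi)$. So the Minkowski and Hölder inequalities give, for $\frac1p=\frac1{p_1}+\frac1{p_2}$,
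$$\|\tau(\phi,\psi)\|_p+\lambda^{-1}\|\nabla\tau(\phi,\psi)\|_p\lesssim\omega_{p_1}(\phi)\,\omega_{p_2}(\psi).$$
Likewise $\|\nabla\bar\phi\|_p\lesssim\lambda\omega_p(\phi)$ for every $p$, because $\int\nabla\eta=0$. The identity $\tau(\partial\phi,\psi)=\partial\tau(\phi,\psi)-\tau(\phi,\partial\psi)$ now yields
$$\|\tau(\phi,\partial\psi)\|_p+\|\tau(\partial\phi,\psi)\|_p\lesssim\omega_{p_1}(\phi)\|\nabla\psi\|_{p_2}.\tag{10}$$

Define
$$\Gamma(v;R,S)=\big\langle\overline{L_vR}-L_{\bar v}\bar R,\ \Delta\bar S\big\rangle+\big\langle\nabla\cdot\big(\overline{\Sigma(R,S)}-\Sigma(\bar R,\bar S)\big),\ \bar v\big\rangle.$$
When $S=R$, the two subtracted terms cancel by (4). The other two give (7), again by (4).

The entries of the first difference are sums of terms as in (10), with $\phi$ an entry of $v$ and $\psi$ an entry of $R$. They are paired with $\Delta\bar S$, and $\|\Delta\bar S\|_{p_3}\lesssim\lambda\omega_{p_3}(\nabla S)$. The second difference has the same form, with $\phi$ an entry of $\nabla S$. After integration by parts it is paired with $\nabla\bar v$, and $\|\nabla\bar v\|_{p_1}\lesssim\lambda\omega_{p_1}(v)$. This proves (8).

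Finally, $\langle u\otimes u,\nabla Pu\rangle=\int\tau(u_j,u_k)\,\partial_j\bar u_k$, with summation over the vector components $j,k$. This gives (9). ∎

Put $\theta_i=2^{-|i-q|/8}$, so that $\sum_i\theta_i\le24$. Since $\lambda_i\|u_i\|_3^3\le g_i\|u_i\|_2^2$,
$$\lambda^{1/3}\omega_3(u)\lesssim\sum_i\min\big\{(\lambda_i/\lambda)^{2/3},(\lambda/\lambda_i)^{1/3}\big\}\big(g_i\|u_i\|_2^2\big)^{1/3}.$$
The minimum is at most $\theta_i2^{-(q-i)_+/2}$. Hölder's inequality therefore gives
$$\lambda\,\omega_3(u)^3\lesssim\sum_i\theta_i\,2^{-\frac32(q-i)_+}g_i\|u_i\|_2^2.\tag{11}$$

Define the energy and dissipation above frequency $\lambda_q$ by
$$E_q=\|U\|_2^2-\|\bar U\|_2^2,\qquad D_q=\|\nabla U\|_2^2-\|\nabla\bar U\|_2^2,$$
and set $E_j=\|U\|_2^2$ for $j<0$. By Plancherel's theorem, $E_q$ is nonincreasing in $q$, and $D_q\ge\frac12\lambda^2E_q$. Also, $E_q$ and $D_q$ dominate the parts of $\|U\|_2^2$ and $\|\nabla U\|_2^2$ carried by $|\xi|\ge\lambda$.

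**Lemma 5.** *Let $I\subset[t_0,T]$ be a compact interval with*
$$\int_I\sum_ig_i\|u_i\|_2^2\,dt<\infty.\tag{12}$$
*Then each $E_q$ is absolutely continuous on $I$, and for $q\geq0$,*
$$\tfrac12E_q'+\kappa D_q\le|\Pi_q|+\beta.\tag{13}$$

*Proof.* Let $q\to\infty$. By (12) and dominated convergence, the right side of (11) tends to zero in $L^1(I)$. By (8),
$$|\Gamma(u;Q,Q)|\lesssim\|\nabla u\|_2\,\|\nabla Q\|_4\,\omega_4(\nabla Q).$$
This also tends to zero in $L^1(I)$, since $\nabla Q\in L^4(I;L^4)$ by (5).

Passing to the limit in the time integral of (6), we obtain the energy equality between any two times of $I$. That is, (6) holds with the bars and $P$ removed and with right side $0$. Subtracting (6) from this equality gives (13). ∎

## 4. The main estimate

Fix $n\ge0$. For $0\le q\le n$ and $\lambda=\lambda_q$, put
$$X=\max_{-1\le j\le n}\lambda_j^{2s}E_j,\qquad A^2=\lambda^{-2s}X,\qquad B^2=D_q+\lambda^2A^2,\qquad a_i=\min\{A,B/\lambda_i\}.$$
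The function $X$ is bounded in time for every weak solution. Note that $a_i=A$ for $i\le q$, and that $\lambda_ia_i\le2^{-(q-i)_+}B$ for all $i$.

**Lemma 6.** *Let $K=1+M/\varepsilon$. There is $C_0$, depending only on $r$, such that almost everywhere on $[t_0,T]$,*
$$|\Pi_q|\le C_0\Big(\varepsilon B^2+K\sum_{i\le N}\theta_i\,g_i\,a_i^2\Big).\tag{14}$$

*Proof.* For $\gamma\in\{\sigma,1\}$, split frequency space into dyadic shells below $\lambda$ and the region $|\xi|\ge\lambda$. Since $\gamma>s$,
$$\|U\|_{H^\gamma}^2\lesssim\sum_{j=-1}^{q}\lambda_j^{2\gamma}E_j+\lambda^{2\gamma-2}D_q\lesssim\lambda^{2\gamma-2}B^2.\tag{15}$$
We also have
$$\|u_i\|_2\lesssim E_{i-3}^{1/2}\lesssim2^{\frac34(q-i)_+}a_i.\tag{16}$$
For $i\le q$ this follows from the definition of $X$ and $s<3/4$. For $i>q$, use $E_{i-3}\le E_{q-3}\lesssim A^2$ and $\lambda_i^2E_{i-3}\lesssim\|U\|_{H^1}^2\lesssim B^2$.

By (11) and (16), $\lambda\omega_3(u)^3\lesssim\sum_i\theta_ig_ia_i^2$. By (3), $g_ia_i^2\lesssim\varepsilon B^2$ for $i>N$. So the first term of (9) satisfies the required bound. It remains to bound
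$$\Gamma(u;Q,Q)=\sum_i\Gamma(u_i;Q,Q).$$

Fix $i$, let $j=\max\{i,q\}$, and write $Q=Q^\flat+Q^\sharp$ with $Q^\flat=J_{\lambda_j/4}Q$. We claim that $\Gamma(u_i;Q^\flat,Q^\flat)=0$. The products of two $Q^\flat$ factors in (7) have spectrum in $|\xi|\le\lambda_j/2$.

- If $i\ge q$, then $u_i$ and $Pu_i$ have spectrum in $|\xi|\ge\frac34\lambda_j$. Both terms of (7) vanish.
- If $i<q$, then $PQ^\flat=Q^\flat$, so (7) equals $\langle L_{u_i-Pu_i}Q^\flat,\Delta Q^\flat\rangle$. This vanishes because $u_i-Pu_i$ has spectrum in $|\xi|\ge\frac34\lambda_j$.

Consequently $\Gamma(u_i;Q,Q)=\Gamma(u_i;Q,Q^\sharp)+\Gamma(u_i;Q^\sharp,Q^\flat)$. By (16), $\|\nabla Q^\sharp\|_2\le E_{j-3}^{1/2}\lesssim a_j=a_i$. Applying (8) with $\nabla Q^\sharp$ in $L^2$ gives
$$|\Gamma(u_i;Q,Q)|\lesssim\min\{\lambda_i,\lambda\}\,\|u_i\|_p\,\|\nabla Q\|_{\frac{2p}{p-2}}\,a_i\qquad(3\le p\le6).\tag{17}$$

*For $i>N$, take $p=\rho$.* Sobolev's inequality and (15) give $\|\nabla Q\|_{2\rho/(\rho-2)}\lesssim\|U\|_{H^\sigma}\lesssim\lambda^{\sigma-1}B$. Also $\min\{\lambda_i,\lambda\}a_i\le2^{-|i-q|}B$. Hence, by (3),
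$$|\Gamma(u_i;Q,Q)|\lesssim\varepsilon\,2^{-|i-q|}\,2^{(1-\sigma)(i-q)}B^2\le\varepsilon\theta_iB^2.$$

*For $i\le N$, take $p=4$.* By (5) and (15), $\|\nabla Q\|_4\lesssim(MB)^{1/2}$. By (16), $\lambda_i\|u_i\|_2\lesssim2^{-(q-i)_+/4}B$, so
$$\min\{\lambda_i,\lambda\}\|u_i\|_4\le2^{-(i-q)_+}\big(g_i\lambda_i\|u_i\|_2\big)^{1/2}\lesssim\theta_i(g_iB)^{1/2}.$$
Hence
$$|\Gamma(u_i;Q,Q)|\lesssim\theta_i(Mg_i)^{1/2}a_iB\le\theta_i\Big(\varepsilon B^2+\frac M\varepsilon g_ia_i^2\Big).$$

Summing over $i$ proves (14). ∎

## 5. Proof of Theorem 1

Choose $c_r=1/(16C_0)$, so that $C_0\varepsilon=\kappa/16$.

Let $f=\max_{i\le N}g_i$. We have $u_i=\Delta_iu_{\le N}$ for $i<N$, and $u_N=(\Delta_N+\Delta_{N+1})u_{\le N}$. Bernstein's inequality gives
$$f\lesssim\|u\|_2+\|\nabla u_{\le N}\|_{B^0_{\infty,\infty}},$$
so $f\in L^1(0,T)$ by (2). By (3),
$$\sum_ig_i\|u_i\|_2^2\lesssim f\|u\|_2^2+\varepsilon\|u\|_{H^1}^2.$$
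Thus Lemma 5 applies on $[t_0,T]$.

Since $a_i\le A$, Lemma 6 gives
$$|\Pi_q|\le\tfrac\kappa8B^2+F_qA^2\tag{18}$$
with $F_q=24C_0Kf$. Insert this in (13), absorb $\frac\kappa8D_q$, and use $D_q\ge\frac12\lambda^2E_q$. Then $y=\lambda^{2s}E_q$ satisfies
$$y'+\tfrac\kappa2\lambda^2y\le\tfrac\kappa4\lambda^2X+2F_qX+2\beta\lambda^{2s}.$$
Integrating on an interval $I=[t_1,t_2]\subset[t_0,T]$ gives
$$\max_Iy\le X(t_1)+\frac12\max_IX+2\int_IF_qX+\frac{4\beta}\kappa.$$
Take the maximum over $0\le q\le n$, include $E_{-1}=\|U\|_2^2$, and absorb the finite term $\frac12\max_IX$. With $\beta'=8\beta/\kappa+2\sup_t\|U\|_2^2$, we obtain
$$\max_IX\le2X(t_1)+\beta'+4\max_{0\le q\le n}\int_IF_qX.\tag{19}$$

Take $t_1=t_0$. Grönwall's inequality yields
$$X(t)\le\big(2X(t_0)+\beta'\big)\exp\Big(96\,C_0K\int_{t_0}^tf\Big)\qquad(t_0\le t\le T).$$
Here $X(t_0)\lesssim\|U(t_0)\|_{H^1}^2$, uniformly in $n$. Letting $n\to\infty$,
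$$\sup_{t_0\le t\le T}\ \sup_{j\ge-1}\lambda_j^{2s}E_j(t)<\infty.\tag{20}$$

Fix $s'\in(1/2,s)$. By (20),
$$\|U-J_{\lambda_q}U\|_{H^{s'}}^2\lesssim\sum_{j\ge q-1}\lambda_j^{2s'}E_j\longrightarrow0$$
uniformly on $[t_0,T]$. Each $J_{\lambda_q}U$ is continuous in $H^{s'}$, so $U\in C([t_0,T];H^{s'})$. Since $t_0$ can be taken arbitrarily small, the solution is regular on $(0,T]$. ∎

## 6. Proof of Theorem 2, and a remark

Put $f_i=1_{i\le N}(Kg_i-\varepsilon\lambda_i^2)_+$. Since $\lambda_ia_i\le B$ and $a_i\le A$, we have $Kg_ia_i^2\le\varepsilon B^2+f_iA^2$ for $i\le N$. To allow for $\sum_i\theta_i\le24$, we use the slightly larger functions
$$\tilde f_i=1_{i\le N}\big(Kg_i-\tfrac{\varepsilon}{24}\lambda_i^2\big)_+,$$
for which $Kg_ia_i^2\le\frac\varepsilon{24}B^2+\tilde f_iA^2$. Lemma 6 then gives (18) with $F_q=C_0\sum_i\theta_i\tilde f_i$.

We claim that in both cases (12) holds on compact subintervals of $[t_0,T)$, and
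$$\limsup_{i\to\infty}\int_{t_0}^T\tilde f_i<\frac{c_r}{12}.\tag{21}$$

In case (a), take $t_0>T/2$ and the stated $M$. Then (21) follows from $\tilde f_i\le K1_{i\le N}g_i$. Condition (12) follows from $g_i\lesssim\lambda_i^2\|u\|_{H^{1/2}}$.

In case (b), let $h=\|u\|_{B^{-1+2/l}_{\infty,\infty}}$. Young's inequality gives
$$Kg_i\le Kh\lambda_i^{2-2/l}\le\tfrac\varepsilon{48}\lambda_i^2+C'h^l,$$
with $C'$ independent of $i$ and $t$. This implies (12). It also gives $\tilde f_i\le(C'h^l-\frac\varepsilon{48}\lambda_i^2)_+$, whose integral tends to zero by dominated convergence. This proves the claim.

Each $\tilde f_i$ is bounded in time, by Bernstein's inequality. So (21) lets us divide $[t_0,T)$ into finitely many intervals on each of which $\int\tilde f_i\le c_r/12$ for every $i$. On each of them $\int F_q\le1/8$ for every $q$. By (19), $X\le4X(t_1)+2\beta'$ there, where $t_1$ is the left endpoint.

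Iterating gives (20) for $t<T$, and weak lower semicontinuity extends it to $t=T$. We conclude as in Section 5. The special cases in (b) follow from $L^p\subset B^{-3/p}_{\infty,\infty}$ and $\|u\|_{B^1_{\infty,\infty}}\lesssim\|u\|_2+\|\nabla\times u\|_\infty$. ∎

**Remark.** Lemma 2.7 in the arXiv version of [6] asserts, in particular, that
$$\big\|\Delta_q(\Delta Q_q\,Q_{\le q-2})-(\Delta\Delta_qQ_q)\,Q_{\le q-2}\big\|_\infty\lesssim\|Q_q\|_\infty\sum_{j\le q-2}\lambda_j^2\|Q_j\|_\infty.$$
This fails as stated, because the commutator gains only one derivative. Let $\varphi$ be the radial profile of the symbol of $\Delta_0$, and choose $\zeta\in(3/4,1)$ with $\varphi(\zeta)\varphi'(\zeta)\ne0$. Take $Q=(\cos x_1+\cos(\zeta\lambda_qx_1))R_0$, with $R_0\neq0$ a constant symmetric traceless matrix. As $q\to\infty$, the left side has order $\lambda_q$, while the right side stays bounded.

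Estimate (8) moves only one derivative onto $R$. The bound (5) on $\|\nabla Q\|_4$ compensates for this on the low modes. It is not used on the modes $i>N$ in Lemma 6, which is why $c_r$ is independent of $M$.
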